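\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\diag}{\mathop{\rm diag}\nolimits}
\newcommand{\wt}{\widetilde}
\newcommand{\del}{\partial}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Chern-Simons Term, Discrete Symmetries\\[1mm]
and Parity of Holographic Baryons}

\vspace{8mm}
{\bf Abstract}
\end{center}

Baryons in holographic QCD are solitons of a 5 dimensional
Yang-Mills-Chern-Simons theory, and the Chern-Simons term decides which of
their quantum states are physical. Lau and Sugimoto formulated this term in
the presence of baryons and derived one selection rule from it, the hypercharge
constraint. There is, however, one such rule for every symmetry of the soliton.
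Formulae for the discrete rotations are known for special classes of two-flavor
fields, and the rules involving parity have been known only up to a sign.
Using the eta invariant form of the Chern-Simons term, we derive the
constraints for all rotation, reflection and flavor symmetries in closed form,
for any number of flavors, any baryon number and any field configuration. They
depend only on the baryon number and on the pion field at the points fixed by
the symmetry. The result contains the hypercharge constraint and Krusch's
formula as special cases, and it removes the parity ambiguity of
multi-Skyrmions. For the standard rational map configurations with baryon
number up to 12, the parities of the lowest rotational states all coincide with
those of the observed nuclear ground states.

\newpage
\tableofcontents

\section{Introduction}

In the holographic model of QCD of \cite{SS}, the mesons are combined into a
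$U(N_f)$ gauge field $A$ in five dimensions. Its action is the sum of a
Yang-Mills (YM) term and a Chern-Simons (CS) term, which is locally\footnote{
The gauge field is anti-Hermitian, $F=dA+A^2$, and wedge products are implicit.}
\begin{equation}
S_{\rm CS}=C\int_{M_5}\omega_5(A)\ ,\qquad d\omega_5(A)=\tr(F^3)\ ,\qquad
C=\frac{iN_c}{24\pi^2}\ .
\label{CS}
\end{equation}
Baryons are solitons whose instanton number is the baryon number $n_B$
\cite{SS,HSSY}. Their Wilson lines in the fifth direction are Skyrmions, as in
the construction of Atiyah and Manton \cite{AM}.

The CS term restricts the quantum numbers of these solitons. For $N_f=3$, the
wave function of the flavor orientation $a$ of an embedded two-flavor soliton
has to obey \cite{Witten,Guad}
\begin{equation}
\psi(a\,e^{it_8\theta})=\exp\left(i\frac{N_cn_B}{2\sqrt3}\theta\right)\psi(a)\ ,
\qquad t_8=\frac{1}{2\sqrt3}\diag(1,1,-2)\ .
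\label{hyper}
\end{equation}
Hata and Murata found that a naive use of (\ref{CS}) misses this condition
\cite{HM}. Lau and Sugimoto \cite{LS} then constructed a CS term that gives both
(\ref{hyper}) and the chiral anomaly, assuming that the space-time and the
fields extend to certain auxiliary manifolds.

Equation (\ref{hyper}) is the constraint that belongs to one particular
symmetry of the soliton. Multi-baryon solitons are also invariant under discrete
rotations and reflections combined with flavor rotations, and these control the
spin, isospin and parity of nuclei. In the two-flavor Skyrme model, the
constraints for rotations are the Finkelstein-Rubinstein (FR) signs \cite{FR}.
Krusch computed them for rational map fields and their products
\cite{Krusch,Krusch2}, and Cork and Harland for all loops within the rational
map and ADHM families \cite{CH}. For reflections, even the definition of the
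constraint contains an undetermined sign, as noticed by Irwin \cite{Irwin}. It
has been chosen by hand for each baryon number \cite{MMW}.

Our goal is to obtain all these constraints from the CS term, without an ansatz
for the fields. Each symmetry $s$ of a configuration imposes
$\psi(gs)=\chi(s)^{N_c}\psi(g)$, and our main result is the evaluation of the
phase $\chi(s)$ in (\ref{rot})--(\ref{rotref}). For a rotation by $2\pi/n$, for
instance, it is
\begin{equation}
\chi(s)=(-1)^{n_B}\exp\Bigg(-\frac{i\pi}{n}\sum_{j=1}^{n-1}j(n-j)\,m_j\Bigg)\ ,
\end{equation}
where the integers $m_j$ are winding numbers of the pion field along the axis.
The formulae for reflections fix the parity of the rotational states once the
nucleon is assigned positive parity.

The tools we use are not new. The definition of CS and Wess-Zumino-Witten terms
through eta invariants and determinant lines is due to
\cite{DF,Freed,WY,Yonekura,LOT}; in particular, Freed \cite{Freed} obtained the
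statistics of Skyrmions for all $N_f\ge2$. The relation between the CS term and
fermion zero modes on the instanton moduli space was explained in \cite{CT}. The
idea that a soliton has the quantum numbers of filled quark levels is familiar
from chiral quark models \cite{KR}, where such levels have also been computed
numerically for multi-baryons \cite{SaSh}. What we add is the general evaluation
of the constraints and the determination of parity.

Section \ref{Puzzle} describes the setup and the open questions. In section
\ref{Proposal}, we give the CS term and compute $\chi$. The constraints and
their consequences are worked out in section \ref{Baryons}, and section
\ref{Conclusion} lists what remains to be done. The index theorems that we use
are stated in the appendix.

\section{Puzzle}
\label{Puzzle}

\subsection{The model}
\label{model}

Let $N_f\ge2$. As in \cite{LS}, a time slice is $S^3\times I$, where
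$S^3=\R^3\cup\{\infty\}$ has the coordinate $\vec x$ and $I=[-\infty,+\infty]$
has the coordinate $z$. When the external gauge fields vanish, a configuration
is a smooth connection on $S^3\times I$, together with a frame on each boundary
in which the pull-back of $A$ is zero.\footnote{These frames are the functions
$\widehat h_\pm$ of \cite{LS}. We may assume that $A$ vanishes in a neighborhood
of the boundaries. This is achieved by pulling it back with an odd map $I\to I$
of degree one that is constant near the ends, which preserves the pion field,
the symmetries and the CS integral.}
The pion field $U(\vec x)$ is the parallel transport from $z=-\infty$ to
$z=+\infty$ in these frames, and we impose $U(\infty)=1$. The baryon number is
\begin{equation}
n_B=\frac{1}{8\pi^2}\int_{S^3\times I}\tr(F^2)\ .
\end{equation}
We orient the slice so that the hedgehog
\begin{equation}
U=\exp\left(if(r)\,\vec x\cdot\vec\tau/r\right)\ ,\qquad
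r=|\vec x|\ ,\quad f(0)=\pi\ ,\quad f(\infty)=0\ ,
\label{hedgehog}
\end{equation}
has $n_B=1$, and we orient $M_5$ with the time direction first.\footnote{
Reversing the orientation of $M_5$ conjugates all the phases below. The signs
and parities are not affected.}

Spatial rotations, parity and vector flavor rotations form the group
\begin{equation}
G=SU(2)\times\Z_2\times U(N_f)\ni(q,\epsilon,a)\ ,\qquad\epsilon=\pm1\ .
\end{equation}
An element moves the points as $(\vec x,z)\to(\epsilon R_q\vec x,\epsilon z)$,
where $(R_q\vec x)\cdot\vec\tau=q(\vec x\cdot\vec\tau)q^{-1}$, and rotates both
frames by $a$. Parity thus exchanges the two boundaries and preserves the
orientation \cite{SS}. All we need to know about the YM term is that it is
invariant under $G$.

Let $H\subset G$ be the subgroup that leaves a given configuration invariant up
to gauge transformations. Each $s=(q,\epsilon,a)\in H$ lifts to a map of the
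gauge bundle $E$ that preserves the connection and equals $a$ in the boundary
frames. It follows that
\begin{equation}
U(\epsilon R_q\vec x)=a\,U(\vec x)^{\epsilon}a^{-1}\ .
\label{sym}
\end{equation}

Conversely, every pion field comes from a gauge field with the same symmetries.
Take
\begin{equation}
A=\phi(z)\,U^{-1}dU\ ,\qquad\phi(-\infty)=0\ ,\qquad\phi(z)+\phi(-z)=1\ ,
\label{AU}
\end{equation}
with the frame at $z=+\infty$ obtained by the gauge transformation $U$. This
assignment obviously commutes with rotations and flavor rotations. It commutes
with parity because the gauge transformation $U$ takes $\phi(-z)U^{-1}dU$ to
$\phi(z)UdU^{-1}$. Our results therefore apply to the Skyrme model as well.

\subsection{Problems of the baryon constraint}

The CS term of \cite{LS} uses a transition function $h$ on the hypersurface
$z=0$, and an extension of $h$ to an oriented 5-manifold bounded by this
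hypersurface. For periodic time, the latter is $D\times S^3$ with $D$ a disk.
Two kinds of histories that matter for the spectrum are not covered.

First, since $\pi_4(U(2))\simeq\Z_2$, the function $h$ need not extend to
$D\times S^3$ when $N_f=2$. This happens for a $2\pi$ rotation of a nucleon. The
expected weight $(-1)^{N_c}$ \cite{Witten} cannot come from an integral of
$\omega_5$, which vanishes identically for $SU(2)$ fields.

Second, the parity of the states is measured by a history that closes up to a
parity transformation. The hypersurface $z=0$ is then non-orientable, so it does
not bound an oriented manifold.

The second problem has a counterpart in the Skyrme model. If
$(q,-1,a)\in H$, one usually represents parity by the rotation $(q,a)$. For odd
$n_B$ and $N_c$, the choice $(-q,a)$ is equally good and gives the opposite
answer for every state. A similar ambiguity occurs for even $n_B$, and only
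relative parities are determined in this way \cite{Irwin,MMW}. Irwin suggested
that the ambiguity might be removed by working on the full configuration space.
To do so, one has to compare a compact soliton with $n_B$ distant nucleons. The
CS term will provide this comparison.

\section{Proposal}
\label{Proposal}

\subsection{The CS term}
\label{CSterm}

Let $X$ be a closed spin 5-manifold with a $U(N_f)$ connection $A$. Let $\xi_A$
be one half of the sum of the eta invariant and the number of zero modes of the
Dirac operator coupled to $A$, and let $\xi_0$ be the same quantity for the
untwisted operator. Following \cite{DF,WY,Yonekura}, we set
\begin{equation}
e^{iS_{\rm CS}}=\exp\left(-2\pi iN_c(\xi_A-N_f\xi_0)\right)\ .
\label{newCS}
\end{equation}
If $X$ has a boundary, (\ref{newCS}) is understood in the sense of Dai and Freed
(appendix \ref{eta}). No fermion is added to the theory; the Dirac operator only
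serves to define a functional of $A$.

For the configurations of section \ref{model}, we turn (\ref{newCS}) into a
number by attaching a 4-ball with $A=0$ to each boundary of the slice, using the
frames. The slice becomes
\begin{equation}
\Sigma=B^4\cup(S^3\times I)\cup B^4\simeq S^4\subset\R^3\oplus\R\oplus\R\ ,
\end{equation}
on which $G$ acts by
$(\vec X,X_4,X_5)\to(\epsilon R_q\vec X,X_4,\epsilon X_5)$. We use the
conformally flat metric of a cylinder with two rounded ends. The points $p_0$
and $p_\infty$, located at $z=0$ and $\vec x=0,\infty$, are fixed by all of $G$.

The zero modes of the Dirac operator $D_4$ on $\Sigma$ define the virtual vector
space
\begin{equation}
W=\ker D_4|_{S^+\otimes E}-\ker D_4|_{S^-\otimes E}\ ,\qquad\dim W=n_B\ ,
\end{equation}
where we label the chiralities $S^\pm$ so that the index is $+n_B$. We lift the
action of $G$ to the spinors by letting it act at $p_\infty$ as $q$ on $S^+$ and
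as $\epsilon q$ on $S^-$. Then $W$ is a virtual representation of $H$, and
\begin{equation}
\chi(s)\equiv\det(s|W)
=\frac{\det(s|\ker D_4|_{S^+\otimes E})}{\det(s|\ker D_4|_{S^-\otimes E})}
\label{chi}
\end{equation}
is a homomorphism from $H$ to $U(1)$.

The term (\ref{newCS}) has four properties that we need. They are consequences
of the known theory of the eta invariant.
\begin{enumerate}
\item It is defined for every $U(N_f)$ bundle on every compact spin 5-manifold.
It is invariant under gauge transformations that are trivial on the boundary,
and has the chiral anomaly of QCD under the others.
\item On $\R\times S^3\times I$, it gives the same equations of motion as
(\ref{CS}).
\item On $S^1\times S^3\times I$, with anti-periodic spinors and no external
fields, it equals the term of \cite{LS} whenever $h$ extends to $D\times S^3$.
\item For a static configuration with symmetry $s$, on the space-time in which
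$t=0$ and $t=T$ are glued by $s$ (with an extra sign for the spinors),
\begin{equation}
e^{iS_{\rm CS}}=\chi(s)^{N_c}\ .
\label{twist}
\end{equation}
\end{enumerate}

We check them in this order.
\begin{enumerate}
\item
The definition involves no extension and no choice of gauge. Its value lies in
the determinant line of $N_c$ Weyl fermions in the fundamental representation on
each boundary, with opposite chiralities at $z=\pm\infty$. This is the anomaly
of the quarks, including its global part \cite{DF,WY}.

\item
If $X$ and $A$ extend to a spin 6-manifold $Y$, (\ref{APS}) gives
\begin{equation}
S_{\rm CS}=C\int_Y\tr(F^3)+\frac{iN_c}{24}\int_Yp_1\tr F\qquad({\rm mod}\ 2\pi)\ ,
\label{six}
\end{equation}
where $p_1$ is the Pontryagin form. The same integral over $[0,1]\times X$ gives
the change of $S_{\rm CS}$ in a family with fixed boundary values. Since $p_1=0$
for our metrics, $\delta S_{\rm CS}=3C\int\tr(\delta A\,F^2)$.

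\item
The extension of $h$ extends the bundle to $Y=D\times S^3\times I$. Choose a
connection on it that vanishes near $z=\pm\infty$. It was shown in section 3.2
of \cite{LS} that their term is $C\int_Y\tr(F^3)$. By the gluing law, we may
replace our caps $S^1\times B^4$ with $D\times S^3$, because (\ref{newCS}) is 1
for a trivial connection. Now (\ref{six}) applies. Its second term vanishes,
since $p_1=0$ for the product metric and the corners of $Y$ can be rounded in
the region where $F=0$.

\item
Up to an overall convention, the 5 dimensional Dirac operator is
$i\Gamma\del_t+D_4$, where $\Gamma$ is the chirality on $\Sigma$. On the
orthogonal complement of $\ker D_4$, it has no kernel and anticommutes with
$\Gamma D_4/|D_4|$, which commutes with $s$. These modes do not contribute to
$\xi_A$. A zero mode of $D_4$ with $s=e^{2\pi i\lambda}$ gives the eigenvalues
$\pm\frac{2\pi}{T}(l+\frac12+\lambda)$, $l\in\Z$, with the sign determined by
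its chirality. The eta invariant of the sequence $l+\alpha$ is $1-2\alpha$ for
$0<\alpha<1$, so this mode contributes $\mp\lambda$ to $\xi_A$ modulo integers.
This also holds for $\lambda=\frac12$, where the contribution comes from the
kernel. The untwisted operator has $W=0$ (appendix \ref{fixed}). Hence
$e^{iS_{\rm CS}}=\chi(s)^{\pm N_c}$ with a universal sign.

To find the sign, take $s=(1,1,e^{i\gamma})$. The twist is then equivalent to
$\delta A=-i\gamma\,dt/T$, and
$3C\int\tr(\delta A\,F^2)=N_cn_B\gamma$. This proves (\ref{twist}).
\end{enumerate}

\subsection{Expressions in terms of the pion field}
\label{main}

We now compute $\chi$ without finding any zero mode. It is convenient to bring
$s$ to a standard form first. For a unit vector $\vec e$, let
\begin{equation}
q_n=\exp\left(-i\pi\,\vec e\cdot\vec\tau/n\right)\ ,\qquad
y=e^{i\pi/n}\ ,\qquad\omega=y^2\ ,
\end{equation}
so that $q_n$ is the rotation by $2\pi/n$ about $\vec e$. From (\ref{chi}),
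\begin{equation}
\chi(-q,\epsilon,a)=(-1)^{n_B}\chi(q,\epsilon,a)\ ,\qquad
\chi(q,\epsilon,e^{i\gamma}a)=e^{i\gamma n_B}\chi(q,\epsilon,a)\ .
\label{center}
\end{equation}
If $(1,1,c)\in H$, the configuration splits into blocks labeled by the
eigenvalues $e^{i\gamma_r}$ of $c$, and so does $W$. Denoting the baryon numbers
of the blocks by $n_B^{(r)}$, we have
\begin{equation}
\chi(1,1,c)=\exp\Big(i\sum_r\gamma_r\,n_B^{(r)}\Big)\ .
\label{flavor}
\end{equation}
If $s^n=(\pm1,1,a^n)$, we apply this splitting to $c=a^n$. The blocks are
preserved by $s$, and $\chi(s)$ is the product of their contributions. In each
block, (\ref{center}) allows us to normalize $a$ so that $a^n=1$.

The standard forms and the values of $\chi$ are as follows.
\begin{enumerate}
\item {\it Rotation}: $s=(q_n,+1,a)$ with $a^n=1$.
On the axis, $U$ commutes with $a$. Let $U_j$ be its restriction to the
eigenspace $a=\omega^j$ $(j=0,\dots,n-1)$, and define the integers
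\begin{equation}
m_j=\frac{1}{2\pi i}\int_{-\infty}^{\infty}du\,\del_u\log\det U_j(u\vec e\,)\ .
\label{mj}
\end{equation}
Then $n_B\equiv\sum_jj\,m_j$ (mod $n$), and
\begin{equation}
\chi(s)=(-1)^{n_B}\exp\Bigg(-\frac{i\pi}{n}\sum_{j=1}^{n-1}j(n-j)\,m_j\Bigg)\ .
\label{rot}
\end{equation}

\item {\it Inversion}: $s=(1,-1,a)$ with $a^2=1$. Then
\begin{equation}
\chi(s)=(-1)^{(n_B-\nu)/2}\ ,\qquad\nu=\frac14\tr\left(a-aU(0)\right)\ .
\label{inv}
\end{equation}

\item {\it Reflection}: $s=(q_2,-1,a)$ with $a^2=1$.
On the mirror plane $\vec e\cdot\vec x=0$, oriented by the normal $\vec e$, the
matrix $b=aU$ satisfies $b^2=1$, and
\begin{equation}
\chi(s)=i^{\nu}\ ,\qquad
\nu=\frac{i}{16\pi}\int_{\vec e\cdot\vec x=0}\tr(b\,db\,db)\ .
\label{mirror}
\end{equation}

\item {\it Rotary reflection}: $s=(q_n,-1,a)$ with $a^n=1$, $n=2n'$ and $n'$
even. Let $m_j$ be the winding numbers for the rotation $s^2$, and let
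$\delta_j$ be the multiplicity of $\omega^j$ in $a$ minus that in $aU(0)$. Then
\begin{equation}
\chi(s)=i^{\nu}\exp\Bigg(-\frac{i\pi}{n}\sum_{j=1}^{n'-1}j(n'-j)\,m_j\Bigg)\ ,
\qquad\nu=\delta_1+\delta_3+\dots+\delta_{n'-1}\ .
\label{rotref}
\end{equation}
\end{enumerate}
In the last three cases, $\nu$ is an integer congruent to $n_B$ modulo 2.

This list determines $\chi$ on all of $H$. Indeed, $H$ is a compact Lie group,
so its elements of finite order are dense. If such an element has $\epsilon=1$
and $R_q$ has order $n$, one of its powers $s'$ rotates by $2\pi/n$, and the
element is a power of $s'$ times an element $(\pm1,1,c)$. Once $\chi$ is known
for $\epsilon=1$, a single element with $\epsilon=-1$ is enough. By taking an
odd power, we can arrange that its $R_q$ is the rotation by $2\pi/n$ with $n$ a
power of 2. The cases $n=1$, $n=2$ and $n\ge4$ are items 2, 3 and 4.

The proofs use the traces of $s$ on $W$ obtained in appendix \ref{fixed}.
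Multiplicities in $W$ are integers of either sign.
\begin{enumerate}
\item
Since $s^n=(-1,1,1)$ acts as $-1$, the eigenvalues of $s$ on $W$ are $y^{2j+1}$
with $j\in\Z_n$. Call their multiplicities $\mu_j$. Applying (\ref{tr1}) to
$s^l$ and multiplying by $y^l-y^{-l}$, we get
\begin{equation}
\sum_{j=0}^{n-1}(\mu_{j-1}-\mu_j)\,\omega^{jl}=\sum_{j=0}^{n-1}m_j\,\omega^{jl}
\qquad(l=1,\dots,n-1)\ .
\end{equation}
This is also true for $l=0$: the sum $\sum_jm_j$ is the winding number of
$\det U$ on a contractible loop in $S^3$, and vanishes. Therefore
$m_j=\mu_{j-1}-\mu_j$. Summation by parts, with $\sum_j\mu_j=n_B$, gives
$\sum_jj\,m_j=n_B-n\mu_{n-1}$ and
\begin{equation}
\sum_{j=1}^{n-1}j(n-j)\,m_j=\sum_{j=0}^{n-1}(n-2j-1)\,\mu_j
=n\,n_B-\sum_{j=0}^{n-1}(2j+1)\,\mu_j\ .
\label{parts}
\end{equation}
The first relation is the congruence. Substituting the second into
$\chi(s)=y^{\sum_j(2j+1)\mu_j}$ gives (\ref{rot}).

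\item
Here $s^2=1$, and $\tr_Ws=\nu$ by (\ref{tr2}). The eigenvalue $-1$ thus has
multiplicity $(n_B-\nu)/2$.

\item
Here $s^2=-1$ on $W$, and $\tr_Ws=i\nu$ by (\ref{tr3}). The multiplicities of
$i$ and $i^{-1}$ differ by $\nu$, so the determinant is $i^\nu$.

\item
Define $\mu_j$ as in item 1, and put $\mu_j^\pm=\mu_j\pm\mu_{j+n'}$. The matrix
$b=aU(0)$ satisfies $b^2=a^2$ by (\ref{sym}). Hence $\delta_{j+n'}=-\delta_j$,
and $b^l=a^lU(0)$ for odd $l$. Because $n'$ is even, $y^l+y^{-l}\ne0$ for all
odd $l$, and (\ref{tr2}) for $s^l$ reads
\begin{equation}
\sum_{j=0}^{n'-1}(\mu^-_{j-1}+\mu^-_j)\,\omega^{jl}
=\sum_{j=0}^{n'-1}\delta_j\,\omega^{jl}\qquad(l=1,3,\dots,n-1)\ .
\end{equation}
The Vandermonde matrix $(\omega^{jl})$ is invertible, so
$\mu^-_{j-1}+\mu^-_j=\delta_j$. Adding these equations for odd $j<n'$ gives
$\sum_{j=0}^{n'-1}\mu_j^-=\nu$, that is,
$\sum_{j=0}^{n'-1}\mu_{j+n'}=(n_B-\nu)/2$. Since $y^{2n'}=-1$,
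\begin{equation}
\chi(s)=(-1)^{(n_B-\nu)/2}\;y^{\sum_{j=0}^{n'-1}(2j+1)\mu_j^+}\ .
\end{equation}
The $\mu_j^+$ are the multiplicities for the rotation $s^2$, so the exponent of
$y$ is given by (\ref{parts}) with $n$ replaced by $n'$. Using $y^{n'}=i$, we
arrive at (\ref{rotref}).
\end{enumerate}

The integers $m_j$ and $\nu$ cannot change under a deformation that preserves
$s$. They can therefore be read off from any approximation that is connected to
the true solution through symmetric configurations.

\section{Application to baryons}
\label{Baryons}

\subsection{Collective coordinates}
\label{coll}

In the $A_0=0$ gauge, a history is a path in the space of configurations modulo
gauge transformations. By the holonomy theorem (appendix \ref{eta}), the weight
(\ref{newCS}) of a closed path is the holonomy of the line bundle
\begin{equation}
{\cal L}=(\det W)^{\otimes N_c}
\end{equation}
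over this space. The wave functions are sections of ${\cal L}$, just as for a
charged particle in the field of a monopole.\footnote{The YM term and the
coupling to $A_0$ are single-valued and $G$-invariant. They enter the
Hamiltonian, but do not change the bundle or the action of $G$ on it.}
The group $G$ maps zero modes to zero modes, so it acts on ${\cal L}$ and
preserves the connection. An element $s\in H$ multiplies the fiber over the
invariant configuration by $\chi(s)^{N_c}$, which is the path integral weight
(\ref{twist}).

Let $|A\rangle$ be a unit vector in this fiber. A state $\Psi$ is described on
the orbit $G/H$ by the function $\psi(g)=\langle\Psi|g|A\rangle$ of the
collective coordinates $g\in G$. It satisfies
\begin{equation}
\psi(gs)=\chi(s)^{N_c}\,\psi(g)\qquad(s\in H)\ .
\label{constraint}
\end{equation}
By Frobenius reciprocity, an irreducible representation of $G$ occurs among the
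rotational states once for each independent vector $v$ in it with
\begin{equation}
s\,v=\chi(s)^{N_c}\,v\qquad\mbox{for all }s\in H\ .
\label{Frob}
\end{equation}
Together with section \ref{main}, this determines the spin, flavor and parity
content of the rotational spectrum. We have not used the equations of motion, so
(\ref{constraint}) also constrains vibrational wave functions at every symmetric
configuration.

For a two-flavor soliton embedded in $U(3)$, (\ref{flavor}) with
$c=e^{it_8\theta}$ gives (\ref{hyper}). Equation (\ref{center}) says that the
quark number is $N_cn_B$ and that a $2\pi$ rotation acts as $(-1)^{N_cn_B}$, now
including $N_f=2$. For three flavors, $\chi$ need not be a sign even on discrete
rotations with $a\in SU(3)$. For example, $n=4$ and $a=\diag(1,i,-i)$ give
$\chi=(-1)^{n_B}e^{3\pi im_0/4}$, whether or not the field is an embedded one.

It remains to show that the action of parity used here is the physical one.
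Suppose that $G$ acts on ${\cal L}$ in a second way that preserves the
connection. The ratio of the two actions is a locally constant phase. The sector
of fixed $n_B$ is connected, so the ratio is a character
$\epsilon^{l}(\det a)^{l'}$ of $G$. The quark number $N_cn_B$ forces $l'=0$.
Exactly one sign per sector is left, and it can be tested on a single
configuration.

For $n_B>0$, place distant hedgehogs of equal orientation at the points
$\pm\vec x_1,\dots,\pm\vec x_K$, where $K=\lfloor n_B/2\rfloor$, and one more at
the origin if $n_B$ is odd. If the single baryon has positive intrinsic parity,
the physical parity operator only reverses the positions of distant solitons.
On this configuration it performs $K$ exchanges of identical solitons, each of
which gives $(-1)^{N_c}$ \cite{FR,Witten}. On the other hand, the configuration
is invariant under $(1,-1,1)$, and (\ref{inv}) has $\nu=n_B-2K$. Thus
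$\chi^{N_c}=(-1)^{N_cK}$, and the two operators agree in the whole sector.

As a further check, the anti-hedgehog has $n_B=-1$ and $\nu=1$, so that
$\chi(1,-1,1)=-1$. For odd $N_c$, the antinucleon has the parity opposite to
that of the nucleon, as an antifermion should.

\subsection{Relation to Skyrmions}

From now on, $N_f=2$, $U\in SU(2)$ and $N_c$ is odd. Consider a rotation by
$2\pi/n$ with the isorotation $a=\exp(-i\pi k\,\vec e\,'\cdot\vec\tau/n)$,
$k\in\Z$. Let $m$ be the winding number (\ref{mj}) on the eigenspace
$\vec e\,'\cdot\vec\tau=-1$.\footnote{If $a=\pm1$, any integer can be used for
$m$ in (\ref{FRsign}).} For $0\le k<n$, we apply (\ref{rot}) to $y^ka$, whose
eigenvalues are $1$ and $\omega^k$, and remove the phase with (\ref{center}).
The result is
\begin{equation}
\chi(s)=(-1)^{(n-k)(n_B-km)/n}\ ,\qquad n_B-km\in n\Z\ .
\label{FRsign}
\end{equation}
Both sides change by $(-1)^{n_B}$ under $k\to k+n$, so this holds for all $k$.

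Equation (\ref{FRsign}) is the FR sign of an arbitrary symmetric Skyrme field.
To see this, restrict ${\cal L}$ to the fields (\ref{AU}). It is flat there,
because $\tr(F^3)=0$ for $SU(2)$. Parallel transport along paths in the simply
connected group $SU(2)\times SU(2)$ then defines an action on ${\cal L}$. This
group has no non-trivial character, so the action coincides with ours, and
$\chi(s)$ is the holonomy of the loop generated by $s$. The fundamental group of
each sector is $\pi_4(SU(2))\simeq\Z_2$, and we only have to check that the
holonomy is non-trivial. Take a hedgehog with $f(0)=(n_B-2)\pi$ at the origin
and two unit hedgehogs exchanged by a $\pi$ rotation. Then $n=2$, $k=1$ and
$m=n_B-2$, which gives $\chi=-1$.

The rational map ansatz \cite{HMS} is
\begin{equation}
U=\exp\left(if(r)\,\vec n\cdot\vec\tau\right)\ ,\qquad
\frac{n_1+in_2}{1+n_3}=R(w)\ ,\qquad w=\frac{x_1+ix_2}{r+x_3}\ ,
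\label{ratmap}
\end{equation}
with $f$ as in (\ref{hedgehog}) and $R$ of degree $n_B$. For these fields,
$m=\frac12\,\vec e\,'\cdot(\vec n(\vec e\,)-\vec n(-\vec e\,))$. If the sign of
$\vec e\,'$ is chosen so that $\vec n(-\vec e\,)=-\vec e\,'$, then $m$ is 0 or
1. In both cases, (\ref{FRsign}) becomes Krusch's formula
$(-1)^{n_B(n_B-k)/n}$ \cite{Krusch}. For general fields the dependence on $m$
is essential. The torus $R=w^2$ and the hedgehog with $f(0)=2\pi$ both have
$n_B=2$ and a symmetry with $n=2$, $k=1$. They have $m=0$ and $m=2$,
respectively, and their FR signs are opposite.

\subsection{Parity of light nuclei}

Two general rules follow from section \ref{main}. If
$U(-\vec x)=U(\vec x)^{-1}$, then $U(0)=\pm1$, and $\nu$ in (\ref{inv}) is 0 or
1. Hence all rotational states have the parity
\begin{equation}
P=(-1)^{\lfloor n_B/2\rfloor}\ .
\label{Pinv}
\end{equation}

Next, let $r_\varphi=-i(\tau_1\cos\varphi+\tau_2\sin\varphi)$ denote a $\pi$
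rotation about a horizontal axis. A rational map with real coefficients is
invariant under the reflection $\sigma=(r_{\pi/2},-1,r_{\pi/2})$ in the plane
$x_2=0$. Let $d_R$ be the degree of $R$ as a map of the circle
$\R\cup\{\infty\}$. On the mirror plane, $\vec n$ winds $d_R$ times as often as
for the hedgehog, so (\ref{mirror}) with $a=\tau_2=ir_{\pi/2}$ gives $\nu=d_R$.
Using (\ref{center}), we find
\begin{equation}
\chi(\sigma)=(-1)^{(n_B-d_R)/2}\ .
\label{Pmirror}
\end{equation}

We apply these rules to the maps of \cite{HMS,BS} with $n_B\le12$. After a
rotation and an isorotation, those with $n_B=4,12$ are real rational functions
of $(w^4+2\sqrt3w^2-1)/(w^4-2\sqrt3w^2-1)$. The others have the form
\begin{equation}
R(w)=w^k\,\frac{Q(w^n)}{\wt Q(w^n)}\ ,\qquad
\wt Q(u)=(\kappa u)^\ell\,Q(\kappa/u)\ ,\qquad n_B=k+n\ell\ ,
\label{family}
\end{equation}
where $Q$ is a real polynomial of degree $\ell$ and $\kappa=\pm1$. Table
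\ref{tab} lists $(k,n,\kappa)$, together with the known lowest spin $J$ allowed
by the FR signs at the lowest isospin $I$ \cite{Irwin,Krusch}. Our task is to
find $P$. Below, $J_3$ and $I_3$ label the components of the vector $v$ in
(\ref{Frob}).

For even $n_B$, all these maps are even in $w$, so $d_R=0$ and
$\chi(\sigma)=(-1)^{n_B/2}$. The states with $n_B=4,8,12$ have $J=I=0$, and
hence $P=+1$. Those with $n_B=2,6,10$ have $J=1$ and $I=0$. The fourfold axis
requires $e^{-i\pi J_3/2}=\pm1$, so $J_3=0$. On this vector $\sigma$ acts as
$-P$, and again $P=+1$.

For odd $n_B$, we can treat all the states of (\ref{family}) at once. The map
obeys $R(\omega w)=\omega^{n_B}R(w)$, with $R(0)=0$ and $R(\infty)=\infty$.
We use (\ref{FRsign}) with the isorotation angle $2\pi n_B/n$ and $m=1$. This
gives $\chi=1$, so that
\begin{equation}
J_3+n_BI_3\in n\Z\ .
\label{Cn}
\end{equation}
Choose $\varphi$ with $e^{2in\varphi}=\kappa$. From (\ref{family}),
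\begin{equation}
R(e^{2i\varphi}/w)=e^{2in_B\varphi}/R(w)\ ,\qquad
R(\pm e^{i\varphi})=\pm e^{in_B\varphi}\ .
\end{equation}
Thus $s'=(r_\varphi,1,r_{n_B\varphi})$ is a symmetry with $m=1$, and
$\chi(s')=(-1)^{(n_B-1)/2}$. Combining this with (\ref{Pmirror}), we have
$\chi(\sigma s')=(-1)^{(d_R-1)/2}$. Now
$r_{\pi/2}r_\varphi=-e^{i(\varphi-\pi/2)\tau_3}$, and both $J$ and $I$ are
half-integers. The element $\sigma s'$ therefore acts diagonally, as
$P\exp[2i\varphi(J_3+n_BI_3)-i\pi(J_3+I_3)]$. By (\ref{Frob}), every non-zero
component of $v$ satisfies
\begin{equation}
P=(-1)^{(d_R-1)/2+J_3+I_3}\;\kappa^{(J_3+n_BI_3)/n}\ .
\label{Podd}
\end{equation}

The degree $d_R$ is the number of real zeros of $R$, counted with their local
degrees. For $n_B=3,5,9$, we have $k=1$ and $n$ even. We may take $Q$ monic and,
after a small deformation, with simple roots. The zero $w=0$ contributes
${\rm sgn}\,Q(0)$. Each positive root of $Q$ contributes $\pm2$, since $R$ is
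odd, and the number of such roots is even exactly when $Q(0)>0$. So
$d_R\equiv1$ (mod 4) for any $Q$. For $J=I=\frac12$, the solutions of
(\ref{Cn}) are $(J_3,I_3)=\pm(\frac12,\frac12)$ for $n_B=3$, and
$\pm(-\frac12,\frac12)$ for $n_B=5,9$. Equation (\ref{Podd}) gives $P=+1$ for
$n_B=3$ and $P=-1$ for $n_B=5,9$.

For $n_B=11$, the coefficients matter. They are
$Q=1-2.47u-0.84u^2-0.13u^3$ \cite{BS}. The derivative $Q'$ is negative
everywhere, and the only real root lies in $(0,1)$, where
$\wt Q=u^3-2.47u^2-0.84u-0.13$ is negative. This root contributes $+1$, while
the double zero $w=0$ contributes nothing, so $d_R=1$. With
$(J_3,I_3)=\pm(\frac12,\frac12)$, we find $P=-1$.

Finally, the dodecahedral map with $n_B=7$ has $Q=u+7$ and satisfies
$R(-1/\bar w)=-1/\overline{R(w)}$. By (\ref{Pinv}), all its rotational states
have $P=-1$. This provides a check of the reflection formula against the
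inversion formula: here $d_R=1$, and (\ref{Podd}) with
$(J_3,I_3)=(\frac32,\frac12)$ also gives $P=-1$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{ccc|cc|cc}
$n_B$ & symmetry & $(k,n,\kappa)$ & $I$ & $J^P$ & nucleus & observed $J^P$\\
\hline
1 & $O(3)$ & & $1/2$ & $1/2^+$ & $p,n$ & $1/2^+$\\
2 & $D_{\infty h}$ & $(2,4,-)$ & $0$ & $1^+$ & $^2$H & $1^+$\\
3 & $T_d$ & $(1,2,-)$ & $1/2$ & $1/2^+$ & $^3$He & $1/2^+$\\
4 & $O_h$ & & $0$ & $0^+$ & $^4$He & $0^+$\\
5 & $D_{2d}$ & $(1,2,-)$ & $1/2$ & $1/2^-$ & $^5$He & $3/2^-$\\
6 & $D_{4d}$ & $(2,4,-)$ & $0$ & $1^+$ & $^6$Li & $1^+$\\
7 & $Y_h$ & $(2,5,-)$ & $1/2$ & $7/2^-$ & $^7$Li & $3/2^-$\\
8 & $D_{6d}$ & $(2,6,-)$ & $0$ & $0^+$ & $^8$Be & $0^+$\\
9 & $D_{4d}$ & $(1,4,-)$ & $1/2$ & $1/2^-$ & $^9$Be & $3/2^-$\\
10 & $D_{4d}$ & $(2,4,-)$ & $0$ & $1^+$ & $^{10}$B & $3^+$\\
11 & $D_{3h}$ & $(2,3,+)$ & $1/2$ & $1/2^-$ & $^{11}$B & $3/2^-$\\
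12 & $T_d$ & & $0$ & $0^+$ & $^{12}$C & $0^+$
\end{tabular}
\caption{Rotational states of lowest isospin and spin, and the nuclear ground
states. The parity for $n_B=1$ is a convention; the other eleven are derived.}
\label{tab}
\end{table}

All the parities in table \ref{tab} agree with experiment. In particular, the
negative parity of the odd nuclei with $5\le n_B\le11$, which the shell model
attributes to the $p$-shell, follows here from the topology of the pion field.
The spins disagree for $n_B=5,7,9,10,11$. This is a known shortcoming of rigid
body quantization \cite{Irwin,Krusch}, and our analysis does not change it.

\section{Conclusion and outlook}
\label{Conclusion}

We have extended the baryon constraint of \cite{LS} from the hypercharge
rotation to all rotation, reflection and flavor symmetries of an arbitrary
configuration. The phases are given by (\ref{center}), (\ref{flavor}) and
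(\ref{rot})--(\ref{rotref}). They require only the baryon number and the pion
field on a line, on a plane or at a point, so they can be evaluated for
solutions that have no rational map or ADHM description. They also fix the
absolute parity of the states.

Our results are kinematical. We have not determined which configuration has the
lowest energy in the holographic model, and table \ref{tab} refers to
configurations that can be deformed symmetrically to the listed rational
maps.\footnote{Even in the Skyrme model, the lowest solution can differ from the
best rational map. This occurs for $n_B=10$ \cite{BS}, and more widely when the
pion is massive \cite{MMW}.}
It would be interesting to combine the parity formulae with vibrational
quantization, such as that of \cite{CHal}, where the spins can change. The
formulae of \cite{CH} also cover loops that are not generated by a symmetry,
within the ADHM and rational map families. For such loops of general fields,
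(\ref{newCS}) defines the phase, but we have no closed expression for it.
Another direction is to carry the analysis over to models with a tachyon field,
whose CS term was recently constructed in \cite{VQCD}.

\appendix

\section{Index theorems and useful formulae}

\subsection{Eta invariant}
\label{eta}

Metrics and connections are taken to be products near boundaries. We use three
results.
\begin{enumerate}
\item If a closed spin 5-manifold with a connection bounds a compact spin
manifold $Y$ over which the connection extends, the index theorem of \cite{APS}
gives $\xi_A\equiv\int_Y\widehat A(Y)\,{\rm ch}(F)$ modulo integers. This fixes
our sign convention for the 5 dimensional Dirac operator. Explicitly,
\begin{equation}
\xi_A-N_f\xi_0\equiv\int_Y\left(-\frac{i}{48\pi^3}\tr(F^3)
-\frac{i}{48\pi}\,p_1\tr F\right)\qquad({\rm mod}\ 1)\ .
\label{APS}
\end{equation}
\item On a compact spin 5-manifold with boundary, $e^{-2\pi i\xi_A}$ is defined
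as a unit vector in the determinant line of the boundary Dirac operator. It is
multiplicative under gluing. Its covariant derivative in a family is given by
the integral of the same 6-form $\widehat A\,{\rm ch}$ \cite{DF}.
\item For a family of Dirac operators on a closed spin 4-manifold, the lines
$\det W$ form a line bundle with a natural metric and connection. Its holonomy
around a loop is the adiabatic limit of the exponentiated $\xi$ invariant of the
5-manifold swept out, with anti-periodic spinors along the loop \cite{BF,DF}.
\end{enumerate}
In our case, the adiabatic limit can be omitted. The metric enters
(\ref{newCS}) only through the term $p_1\tr F$, which vanishes on the family of
product metrics on $S^1\times\Sigma$ with varying radius of $S^1$.

\subsection{Fixed point formula}
\label{fixed}

Let $s$ be an orientation preserving isometry of a closed spin 4-manifold,
lifted to the spinors and to $E$ and preserving the connection. The fixed point
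theorem \cite{AB,AS} expresses $\tr_Ws$ as a sum over the components of the
fixed set. An isolated point $p$, and a 2-sphere $Z$ whose normal bundle is
trivial and is rotated by an angle $\alpha$, contribute
\begin{equation}
\frac{\tr(s|E_p)}{\tr(s|S_p^+)-\tr(s|S_p^-)}\qquad\mbox{and}\qquad
\pm\frac{1}{2i\sin(\alpha/2)}\sum_\lambda\lambda\int_Zc_1(E_\lambda)\ ,
\label{AB}
\end{equation}
respectively. Here $E_\lambda$ is the subbundle of $E|_Z$ on which $s=\lambda$.
The sign depends on the orientations and on the lift to the spinors, but not on
$E$, so it can be determined from one example. We apply this to $\Sigma$.

\paragraph{Rotations.}
Let $\epsilon=1$ and $q=e^{-i\alpha\vec e\cdot\vec\tau/2}$ with
$0<\alpha<2\pi$. The fixed sphere consists of the cylinder
$(\R\vec e\cup\{\infty\})\times I$ and one disk in each cap. The bundle
$E_\lambda$ is trivialized on the disks, and its transition function is the
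restriction of $U$ to the eigenspace $a=\lambda$. Up to a common sign, its Chern
number is the winding number $m(\lambda)$ defined as in (\ref{mj}). Hence
\begin{equation}
\tr_Ws=\frac{1}{2i\sin(\alpha/2)}\sum_\lambda\lambda\,m(\lambda)\ .
\label{tr1}
\end{equation}
To verify the sign, take the hedgehog with $a=q$, for which
$m(e^{\pm i\alpha/2})=\pm1$. The right hand side is 1 for all $\alpha$. The left
hand side is continuous and tends to $\dim W=1$ as $\alpha\to0$.

\paragraph{Isolated fixed points.}
Let $\epsilon=-1$, and let $(\vec x,0)$ be a fixed point. Denote the parallel
transports from $z=\pm\infty$ to this point by $T_\pm$, so that $T_-=T_+U$.
Since $s$ exchanges the boundaries, $sT_-=T_+a=T_-U^{-1}a$. In the frame $T_-$,
the action on the fiber of $E$ is therefore
\begin{equation}
b(\vec x)=U(\vec x)^{-1}a=aU(\vec x)\ ,\qquad b^2=a^2\ ,
\end{equation}
where we used (\ref{sym}).

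If $\tr q\ne0$, the only fixed points are $p_0$ and $p_\infty$. At $p_\infty$,
we have $b=a$, and the denominator in (\ref{AB}) is $2\tr q$ by our choice of
lift. To find the denominator at $p_0$, consider the untwisted operator. Its
equivariant index is independent of the invariant metric, and vanishes because
the round $S^4$ has no harmonic spinors. The two denominators are thus opposite,
and
\begin{equation}
\tr_Ws=\frac{\tr\left(a-aU(0)\right)}{2\tr q}\ .
\label{tr2}
\end{equation}
For the hedgehog with $a=q$, this equals 1. In particular, our lift gives the
nucleon positive parity.

\paragraph{Reflections.}
Let $s=(q_2,-1,a)$ with $a^2=1$. The fixed sphere is the mirror plane at $z=0$
together with $p_\infty$, and $\alpha=\pi$. The subbundles $E_{\pm1}$ are the
images of the projectors $\Pi_\pm=(1\pm b)/2$. Their Chern numbers are
$\frac{i}{2\pi}\int\tr(\Pi_\pm d\Pi_\pm d\Pi_\pm)=\pm\nu$, with $\nu$ as in
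(\ref{mirror}). Hence
\begin{equation}
\tr_Ws=i\nu\ .
\label{tr3}
\end{equation}
For the sign, take the hedgehog with $\vec e$ along the third axis and
$a=iq_2=\tau_3$. The limit of (\ref{tr2}) gives $\tr_Ws=i$. In polar coordinates
$(r,\varphi)$ on the plane,
\begin{equation}
b=\tau_3\cos f+(\tau_1\sin\varphi-\tau_2\cos\varphi)\sin f\ ,\qquad
\tr(b\,db\,db)=4if'\sin f\,dr\,d\varphi\ .
\end{equation}
The integral is $-16\pi i$, so $\nu=1$, as required.

\end{document}
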